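\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inner}{Inner}
\newcommand{\kk}{\Bbbk}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\W}{\mathsf W}
\newcommand{\D}{\mathsf D}
\newcommand{\Alb}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sym}[1]{\langle #1\rangle}

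\begin{document}

\title{On the dimensions and the centres of free Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Hentzel disproved the conjecture of Kashuba and Mathieu that predicted the dimensions of free Jordan algebras in characteristic zero. We determine these dimensions asymptotically. The component of degree $n$ of the free Jordan algebra on $d$ generators has dimension $\frac12(d^n+d^{\lceil n/2\rceil})$ up to a polynomially bounded error, and the component of arity $n$ of the Jordan operad has dimension $\frac{n!}2(1+O(\varepsilon^n))$ for every $\varepsilon>0$. We also show that free Jordan algebras on at least three generators have nonzero centre, and we answer in the negative the question of Dotsenko and Hentzel about their inner derivations.
\end{abstract}

\maketitle

\section{Introduction}

A commutative algebra is called a Jordan algebra if it satisfies the identity
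\[
(a^2b)a=a^2(ba).
\]
The basic examples are the special ones, that is, subspaces of associative algebras closed under the symmetrized product. Accordingly, the free Jordan algebra maps to the space of \emph{reversible} elements of the free associative algebra, those that do not change when all words are read backwards. For two generators this map is bijective \cite{Co,Sh}. For three generators it has a kernel, the ideal of special identities \cite{AP,Gl}, and for four generators it also has a cokernel \cite{Co}.

How large is a free Jordan algebra? Kashuba and Mathieu \cite{KM} conjectured an answer, based on the homology of the Tits--Allison--Gao Lie algebra $\mathfrak{sl}_2\otimes J\oplus\cB(J)$. Dotsenko and Hentzel \cite{DH} confirmed their prediction in degrees at most $10$, and then found that it is wrong in degree $19$ for two generators. The image of the free Jordan algebra in the free associative algebra has since been computed through degree $12$ by Mashurov and Sartayev \cite{MS}. For three or more generators, we know of no determination even of the exponential rate of growth. The standard spanning set, made of products of factors of degrees one and two, is exponentially larger than the space of reversible elements, so it leaves open whether special identities make up most of the algebra.

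In this paper we prove that they are negligible, and that so is the cokernel. For every $d$ there is a constant $c_d$ such that
\[
\dim\Jord(x_1,\ldots,x_d)_n=\frac{d^n+d^{\lceil n/2\rceil}}2+O(n^{c_d})
\]
(Theorem \ref{th:d}), and the multilinear components satisfy
\[
\dim\Jord(n)=\frac{n!}{2}\bigl(1+O(\varepsilon^n)\bigr)\qquad\text{for every }\varepsilon>0
\]
(Theorem \ref{th:operad}). Both formulas come from a structural result, Theorem \ref{th:main}. There is one nonzero T-ideal such that, for every $d$, a suitable power of it contains no nonzero special identity in $d$ variables, and the exponent is linear in $d$. For the second formula we also prove that the codimensions of every Jordan PI-algebra are $O(\varepsilon^nn!)$. Finally, we construct nonzero Jordan polynomials in three variables that take central values in every Jordan algebra. They show that $\cB(J)\to\Inner(J)$ is not injective for a free Jordan algebra $J$ on at least three generators (Theorem \ref{th:centre}), which answers the question that concludes \cite{DH}.

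Several ideas are borrowed. Our liftings descend from the tetrad eaters of Zelmanov \cite{Z83} and the adic families of McCrimmon and Zelmanov \cite{MZ}. The use of a spare eigenvalue in Lemma \ref{lem:local} is modelled on a spectral argument of Zelmanov, for which see \cite{SZ}. Formula \eqref{eq:herstein} is a computation in the manner of Herstein \cite{He}, and Section \ref{sec:PI} adapts the method used by Razmyslov for Lie algebras \cite{Ra}. The closest earlier structural work that we know is that of Zelmanov \cite{Z86}, who constructed a T-ideal of bounded multiplicative length, and of Medvedev \cite{Me2} on radicals of free finitely generated Jordan algebras. We do not use these two papers, and we do not exclude that for a fixed number of generators some of our intermediate statements overlap with them.

The plan is the following. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:lift} we prove the structural theorem, and in Section \ref{sec:PI} we estimate the growth of Jordan PI-algebras. Section \ref{sec:results} contains the results on dimensions, centres and inner derivations.

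\section{Special identities and multiplication operators}\label{sec:prelim}

The ground field $\kk$ has characteristic zero. Standard facts on Jordan algebras may be found in \cite{Ja,McC}. Let $J$ be the free Jordan algebra without unit on $x_1,x_2,\ldots$, and let $A$ be the free unital associative algebra on the same generators, with the reversal involution $*$. The subalgebras on the first $d$ generators are $J_d$ and $A_d$. Let $\pi\colon J\to A$ be the natural map and $S=\ker\pi$. For $w\in A$ we put $\sym w=w+w^*$, so that $\pi(J)\subset\sym A$.

From now on, juxtaposition denotes associative products only. We write $a\circ b$ for \emph{twice} the Jordan product, so that $a\circ a=2a^2$. We put $V_ab=a\circ b$ and
\[
U_a=\tfrac12(V_a^2-V_{a^2}),\quad V_{a,b}=\tfrac12(V_{a\circ b}+[V_a,V_b]),\quad U_{a,b}=V_aV_b-V_{a,b},
\]
and $\{a,b,c\}=V_{a,b}c$. In $A$ we have $U_ab=aba$ and $\{a,b,c\}=abc+cba$. An adjoined unit is allowed as an argument; thus $V_{a,1}=U_{a,1}=V_a$.

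Let $\cU$ be the unital universal multiplicative envelope of $J$. It is generated by the $V_a$ with $\deg a\le2$, and the same holds for the envelope of $J_d$. The operators $[V_a,V_b]$ are derivations, and the following identities hold in $\cU$:
\begin{gather}
[V_{a,b},V_{c,d}]=V_{\{a,b,c\},d}-V_{c,\{b,a,d\}},\label{eq:J1}\\
V_{a,\{b,c,d\}}=V_{a,b}V_{c,d}+V_{a,d}V_{c,b}-U_{a,c}U_{b,d},\label{eq:J2}\\
V_a^3=3V_aV_{a^2}-2V_{a^3},\qquad [[V_a,V_b],V_c]=V_{[V_a,V_b]c}.\label{eq:J3}
\end{gather}
Polarizing the first identity in \eqref{eq:J3} and using the second, we see that
\begin{equation}\label{eq:three}
V_aV_bV_c\text{ is a linear combination of operators }V_p,\ V_pV_q,\ V_p[V_q,V_r].
\end{equation}
We also use Macdonald's theorem: a special identity in three variables which is linear in one of them is zero.

A \emph{T-space} is a subspace of $J$ stable under all endomorphisms, and hence under all derivations. By \eqref{eq:three}, the ideal generated by a T-space $Y$ is $Y+J\circ Y+J\circ(J\circ Y)$. A T-ideal is called \emph{essential} if it is not contained in $S$. A Jordan algebra is a \emph{PI-algebra} if its ideal of identities is essential. Since $A$ is a domain, the elements $U_ab$ show that the intersection of two essential T-ideals is essential. The substitution $x_i\mapsto U_{x^i}y$ is injective on $A$, so an essential T-ideal has an element in two variables outside $S$.

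For a T-ideal $T$, we denote by $\ft$ the ideal of $\cU$ generated by the $V_t$ with $t\in T$, and by $\fc$ the ideal of $A$ generated by $\pi(T)$. The powers of $T$ that we use are the T-ideals
\[
T^{[l]}=\ft^lJ .
\]
The algebra $\cU/\ft$ is the envelope of $J/T$. The assignment $V_a\mapsto\pi(a)$ defines a surjection $\cU\to A$ which maps $\ft$ onto $\fc$.

\begin{theorem}[Medvedev \cite{Me1}]\label{th:medvedev}
The universal multiplicative envelope of a finitely generated Jordan PI-algebra is an associative PI-algebra.
\end{theorem}

\section{Lifting associative words to the free Jordan algebra}\label{sec:lift}

We look for elements $u\in J$ for which the expressions $\sym{a_1\cdots a_iua_{i+1}\cdots a_j}$ make sense in $J$ itself and obey the usual rules. We first achieve this for words of bounded length. We then show that, for $d$ generators, length $2d+4$ is enough to handle all words.

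\subsection{Liftings}
Let $\W$ be the tensor algebra of the vector space $J$. It is spanned by words whose \emph{letters} are elements of $J$; thus $aa$ has two letters and $a^2$ has one. The map $\pi$ extends to $\W\to A$, and $*$ denotes reversal in $\W$ too. Put $\D=\W\otimes\W^{\mathrm{op}}$, $\ell_p=p\otimes1$, $r_p=1\otimes p$, and $v_a=\ell_a+r_a$ for $a\in J$. The algebra $\D$ acts on $A$ by left and right multiplications. Let $\sigma$ be the automorphism of $\D$ exchanging $\ell_a$ and $r_a$ for all $a\in J$.

Let $\W_m$ and $\D_m$ be spanned by the products with at most $m$ letters. Let $K_m\subset\W_m$ be spanned by the elements $p(aa-a^2)q$, where the words $p,q$ have at most $m-2$ letters in total. We define $K_m\subset \D_m$ in the same way, using both $\ell_a\ell_a-\ell_{a^2}$ and $r_ar_a-r_{a^2}$. We write $\equiv_m$ for congruence modulo $K_m$. These congruences survive substitutions. Expanding all letters in the generators shows that two elements of \emph{degree} at most $m$ with the same image in $A$, respectively in $A\otimes A^{\mathrm{op}}$, are congruent modulo $K_m$.

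A linear map on $\W_m$ or $\D_m$ is called \emph{polynomial} if it commutes with all endomorphisms of $J$ that fix a certain finite set of generators, its \emph{parameters}. Equivalently, it is given by formulas which are multilinear in the letters and may involve the parameters. Identities for such a map need only be checked when the letters are new generators.

\begin{definition}
A \emph{lifting of order $m$} of $u\in J$ is a polynomial map $\phi\colon\D_m\to J$ such that
\begin{itemize}
\item[(L1)] $\phi(K_m)=0$;
\item[(L2)] $\phi(v_a\beta)=a\circ\phi(\beta)$ for $a\in J$ and $\beta\in\D_{m-1}$;
\item[(L3)] $\phi(1)=2u$, and $\pi\phi(\beta)=\sym{\beta\pi(u)}$ for $\beta\in\D_m$.
\end{itemize}
The set of elements having a lifting of order $m$ is denoted by $\cL_m$.
\end{definition}

Liftings can be added, and any elements can be substituted for their parameters. Hence $\cL_m$ is a T-space. If $\phi$ is a lifting of $u$, then so is $\phi\sigma$. Let $N_m$ be the T-ideal generated by $\cL_{m+2}$.

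\begin{lemma}\label{lem:stable}
For $m\ge1$ there is a vector space $X_m$ of liftings of order $m$, containing the restrictions of all liftings of order $m+2$, with linear operators $V_a\colon X_m\to X_m$ depending linearly on $a\in J$, such that
\[
(V_a\phi)(\beta)=\phi(\beta v_a)\qquad(\beta\in\D_{m-1}).
\]
Moreover, $\cL_{m+2}\subset N_m\subset\cL_m$.
\end{lemma}

\begin{proof}
Let $X_m$ be spanned by the maps $\beta\mapsto\phi(\beta\theta)$, where $\phi$ is a lifting of order $m+2$ and $\theta$ is of the form $1$, $v_b$ or $v_bv_c$. If $\phi$ lifts $u$, these maps lift $u$, $V_bu$ and $V_bV_cu$. This proves the last assertion.

Let $\partial=[V_q,V_r]$ and $\delta=[v_q,v_r]$. Substitute $x_i+\lambda\partial x_i$ for each parameter $x_i$ of $\phi$, and take the coefficient of $\lambda$. We obtain a lifting $\phi'$ of order $m+2$ with $\phi'(\beta)=\partial\phi(\beta)-\phi(\partial\beta)$, where $\partial$ acts on $\D$ as a derivation. For $\beta\in\D_m$ we have $\partial\phi(\beta)=\phi(\delta\beta)$ and $\partial\beta\equiv_{m+2}[\delta,\beta]$. Therefore $\phi'(\beta)=\phi(\beta\delta)$.

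Relation \eqref{eq:three} holds for the elements $v_a$ modulo $K_3$. It follows that for $\psi\in X_m$ and $a\in J$ the map $\beta\mapsto\psi(\beta v_a)$ agrees on $\D_{m-1}$ with an element of $X_m$. Choose such elements for $a$ and $\psi$ running through bases.
\end{proof}

No relations between the operators $V_a$ on $X_m$ will be needed.

\subsection{Existence of liftings}
Let $x,y_1,\ldots,y_n$ be distinct generators. Let $M\subset J$ and $H\subset\sym A$ consist of the elements in these variables that are multilinear in the $y_i$. By Macdonald's theorem, the operators $V_{g(x)}$ generate the algebra $C$ of symmetric polynomials in two variables $s,t$, with $V_{g(x)}=g(s)+g(t)$. On $A$, the variables $s$ and $t$ are the left and right multiplications by $x$.

The algebra $R=C^{\otimes(n+1)}$, with variables $s_i,t_i$ for $0\le i\le n$, acts on $M$ and $H$. The factor with index $0$ acts on the whole element, and the factor with index $i>0$ acts by the substitutions $y_i\mapsto\theta y_i$. The map $\pi\colon M\to H$ is $R$-linear. For $r\le n$ put
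\[
\Delta=\prod_{i=1}^r(s_i-t_i)^2\prod_{\substack{1\le i,j\le r\\ j\ge i+2}}(s_i-s_j)(s_i-t_j)(t_i-s_j)(t_i-t_j).
\]

\begin{lemma}\label{lem:local}
If $r>2(n-r)+2$, then $\pi\colon M[\Delta^{-1}]\to H[\Delta^{-1}]$ is bijective.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed. We adjoin a unit to $J$, and write $(f)$ for the ideal generated by $f(x)$.

\emph{Step 1. The $R$-modules $M$ and $H$ are finitely generated. For every ideal $\fq\subset R$ of finite codimension there is $f\ne0$ with $M\cap(f)\subset\fq M$ and $H\cap(f)\subset\fq H$.}

The space of all associative polynomials in our variables that are multilinear in the $y_i$ is a sum of $n!$ copies of $\kk[\tau_0,\ldots,\tau_n]$, where $\tau_j$ records the power of $x$ in the $j$th gap. Each copy is a finite algebra over the factors of $R$ with positive indices, and meets $(f)$ in the ideal generated by the $f(\tau_j)$. Since $H$ is a direct summand of this space, the assertions about $H$ follow.

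Every monomial in $M$ is obtained from a binary tree with leaves $y_i$ by applying an element of $C$ on each edge, including the leaf and root edges. Let $\mathfrak k\subset C^{\otimes3}$ be the kernel of the map $\theta_0\otimes\theta_1\otimes\theta_2\mapsto\theta_0(\theta_1y_1\circ\theta_2y_2)$. It is an ideal. By Macdonald's theorem, $C^{\otimes3}/\mathfrak k$ embeds into $\kk[\tau_0,\tau_1,\tau_2]^{\oplus2}$, so it is finite over the last two factors. For a tree $\Upsilon$, let $C_\Upsilon$ be the tensor product of copies of $C$ indexed by the edges, modulo the ideals $\mathfrak k$ at all internal vertices. Proceeding from the leaves to the root, we see that $C_\Upsilon$ is finite over $R$. The module $M$ is a quotient of $\bigoplus_\Upsilon C_\Upsilon$.

The space $M\cap(f)$ is spanned by trees in which some edge carries a factor $g(s)+g(t)$ with $f\mid g$. For each edge, the kernel of $C\to C_\Upsilon/\fq C_\Upsilon$ has finite codimension. Its extension to $\kk[s,t]$ therefore contains a nonzero $f(s)$. By symmetrization, the kernel contains all $g(s)+g(t)$ with $f\mid g$. A common multiple of these finitely many polynomials $f$ completes Step 1.

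\emph{Step 2.} Let $\fm$ be a maximal ideal of $R$ not containing $\Delta$. Let bars denote images modulo $(f)$. By Step 1, Krull's intersection theorem and Nakayama's lemma, it suffices to show that $\bar M_\fm\to\bar H_\fm$ is bijective for all sufficiently divisible $f$.

The ideal $\fm$ is given by $n+1$ unordered pairs of scalars, and we take $f$ vanishing at all these scalars. Since $\Delta\notin\fm$, each of the pairs with indices $1,\ldots,r$ has two distinct entries, and no scalar occurs in three of them. So these pairs involve at least $r$ scalars. The other pairs involve at most $2(n-r)+2<r$ scalars. Thus some scalar $\lambda$ occurs in one or two of the pairs $1,\ldots,r$ and nowhere else.

Let $e\in\kk[x]/(f)$ be the primitive idempotent belonging to $\lambda$, and let $F_0\oplus F_{1/2}\oplus F_1$ be the Peirce decomposition of $J/(f)$ for $e$. The Peirce projections are given by elements of $C$. Let $\epsilon\in R$ project to $F_{1/2}$ the one or two variables whose pairs contain $\lambda$, and project to $F_0$ the other variables $y_i$ and the result. It acts as an idempotent on $\bar M$ and $\bar H$, and $\epsilon\notin\fm$. It suffices to show that $\epsilon\bar M\to\epsilon\bar H$ is bijective.

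If only one variable is projected to $F_{1/2}$, both spaces vanish by the Peirce multiplication rules. Suppose there are two, with projections $y,y'$. Let $\Lambda=e\kk[x]/(f)$. Let $\Gamma$ be the associative algebra obtained by freely adjoining the other $y_i$ to the unital algebra $(1-e)\kk[x]/(f)$. The operators $V_a$ define commuting associative specializations of $F_0$ and $F_1$ on $F_{1/2}$, so $F_{1/2}$ is a $\Gamma\otimes\Lambda$-module. For $p,q\in F_{1/2}$, the component of $p\circ q$ in $F_0$ is $\{p,e,q\}$. For $a\in F_0$ and $b\in F_1$ we have the Peirce identities
\[
a\circ\{p,e,q\}=\{a\circ p,e,q\}+\{p,e,a\circ q\},\qquad \{b\circ p,e,q\}=\{p,e,b\circ q\}.
\]
In a monomial, consider the vertex where the branches containing $y$ and $y'$ meet, and apply these identities. We find that $\epsilon\bar M$ is spanned by the elements $\{\gamma by,e,\gamma'y'\}$, with $\gamma\otimes b\otimes\gamma'$ in the multilinear part of $\Gamma\otimes\Lambda\otimes\Gamma$.

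The image of this element is $\sym{\gamma yby'\gamma'^*}$. The algebra $A/(f)$ is the free product of $\kk[x]/(f)$ and a free algebra. In a word contributing to $\epsilon\bar H$, the letters $y,y'$ must be adjacent, with an element of $\Lambda$ between them, and up to reversal $y$ comes first. So the multilinear part of $\Gamma\otimes\Lambda\otimes\Gamma$ maps bijectively onto $\epsilon\bar H$. It also maps onto $\epsilon\bar M$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:exist}
For every $m$ we have $\cL_m\not\subset S$. Hence all the T-ideals $N_m$ are essential.
\end{proposition}

\begin{proof}
Let $r=2m+3$ and $u=y_1\circ(y_2\circ(\cdots\circ y_r))$. Let $\beta\in\D_m$ be a monomial whose letters are distinct new generators, which we count among the $y_i$ with $i>r$. By Lemma \ref{lem:local}, the element $\sym{\beta\pi(u)}$ has a unique preimage in $M[\Delta^{-1}]$. Conditions (L1)--(L3) amount to finitely many multilinear identities. They involve only renaming, multiplying by, and substituting products for, the new generators. These operations commute with $\Delta$, so the identities hold after inverting $\Delta$, by uniqueness. Multiplying by a large power of $\Delta$, we obtain a lifting of $\Delta^ku$.

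On the words with the order $y_1,\ldots,y_r$, the element $\Delta$ acts by the polynomial obtained by setting $\{s_i,t_i\}=\{\tau_{i-1},\tau_i\}$. This polynomial is nonzero, so $\pi(\Delta^ku)\ne0$.
\end{proof}

\subsection{The case of finitely many generators}
Put $E=A_d\otimes A_d^{\mathrm{op}}$. We use the symbols $\ell_a,r_a,v_a,\sigma$ in $E$ as well. The assignment $V_a\mapsto v_a$ defines a homomorphism from the envelope of $J_d$ to $E$. Put $\nu=2^{12}$.

\begin{proposition}\label{prop:fg}
Let $N$ be an ideal of $J_d$ contained in $\cL_{2d+4}$, and let $\fa$ be the ideal of $A_d$ generated by $\pi(N)$. Then $\sym\fa\subset\pi(J_d)$. Moreover, there is an ideal $I$ of $J_d$ with $I\cap S=0$ which contains $\theta N$ for every element $\theta$ of the envelope of $J_d$ whose image in $E$ lies in $\fa^{2\nu}\otimes A_d+A_d\otimes\fa^{2\nu}$. In particular, $u^{4\nu+1}\in I$ for all $u\in N$.
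\end{proposition}

\begin{proof}
\emph{Step 1. Every homogeneous element of $E$ of degree greater than $d$ lies in $\sum v_aE$ and in $\sum Ev_a$, where $a\in J_d$ runs through the homogeneous elements of degrees $1$ and $2$.}

We have
\begin{equation}\label{eq:square}
2\ell_a^2=2v_a\ell_a-v_a^2+v_{a^2},\qquad \ell_a\ell_w=v_a\ell_w-\ell_wr_a .
\end{equation}
Hence the set of $w\in A_d$ with $\ell_w\in\sum v_aE$ is a two-sided ideal containing the squares of all elements of degree one. It therefore contains all words of length greater than $d$. Modulo $\sum v_aE$, any monomial of $E$ is congruent to some $\pm\ell_w$ of the same degree: move the first factor $r_{x_i}$ to the front, replace it by $-\ell_{x_i}$, and repeat. This proves the first inclusion. The second is symmetric.

\emph{Step 2. For each $u\in N$ there is a linear map $\psi\colon E\to J_d$ with $\psi(1)=2u$ such that, for $w=\pi(u)$,}
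\begin{equation}\label{eq:pairs}
\psi(v_a\beta)=a\circ\psi(\beta),\qquad \pi\psi(\beta)=\sym{\beta w}\qquad(a\in J_d,\ \beta\in E).
\end{equation}

Let $m=2d+2$. Identify $E$ with the subalgebra of $\D$ generated by $\ell_{x_i},r_{x_i}$ for $i\le d$. For $\deg\beta\le m$, define $\Phi(\beta)\in\Hom(X_m,J_d)$ by sending $\phi$ to the projection of $\phi(\beta)$ to $J_d$. By (L1), (L2) and Lemma \ref{lem:stable},
\begin{equation}\label{eq:bilinear}
\Phi(v_a\beta)=V_a\Phi(\beta),\qquad\Phi(\beta v_a)=\Phi(\beta)V_a\qquad(\deg a\le2)
\end{equation}
in degrees at most $m$. We extend $\Phi$ to all degrees, preserving \eqref{eq:bilinear}.

Suppose this is done in degrees less than $n$, where $n\ge2d+3$. Let $d<i<n-d$, and let $\beta,\beta'$ have degrees $i$ and $n-i$. By Step 1 we can write $\beta=\sum_jv_{a_j}\beta_j$ and $\beta'=\sum_k\beta_k'v_{b_k}$ with homogeneous terms. Then
\[
\sum_jV_{a_j}\Phi(\beta_j\beta')=\sum_{j,k}V_{a_j}\Phi(\beta_j\beta'_k)V_{b_k}=\sum_k\Phi(\beta\beta'_k)V_{b_k}.
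\]
Thus the common value $\Phi_i(\beta,\beta')$ depends on neither decomposition. The left-hand expression shows that $\Phi_{i+1}(\beta\gamma,\beta')=\Phi_i(\beta,\gamma\beta')$ for $\deg\gamma=1$, whenever both sides are defined. So all the $\Phi_i$ define the same map on the $n$th tensor power of the degree one part of $E$. The algebra $E$ is quadratic, and $\Phi_i$ kills the relations in positions $(j,j+1)$ for $j\ne i$. There are at least two values of $i$, so this map descends to $E$. The two outer expressions give \eqref{eq:bilinear} in degree $n$.

Now put $\psi(\beta)=\Phi(\beta)(\phi)$, where $\phi\in X_m$ is a lifting of $u$. The first equality in \eqref{eq:pairs} holds for $\deg a\le2$, and hence for all $a$, since these $V_a$ generate the envelope. The second holds in degrees at most $d$, and hence in all degrees by Step 1.

\emph{Step 3.} Let $Q$ be the space of all pairs $(\psi,w)$ satisfying \eqref{eq:pairs} with $w\in\fa$. It is an $E$-module, that is, an $A_d$-bimodule, under $\gamma(\psi,w)=(\beta\mapsto\psi(\beta\gamma),\gamma w)$. The involution $(\psi,w)^*=(\psi\sigma,w^*)$ exchanges the left and right actions. By Step 2, the projection $Q\to\fa$ is onto. Its kernel $Q_0$ consists of pairs $(\psi,0)$ with $\psi(E)\subset S$.

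Put $\mathrm{ev}(\psi,w)=\psi(1)$. The map $\mathrm{ev}$ turns the action of $v_a$ into $V_a$, so it sends sub-bimodules to ideals. Also $\pi(\mathrm{ev}\,Q)=\sym\fa$, which proves the first assertion. For $g\in S\cap J_d$ we have $v_g=0$ in $E$, so $g\circ\mathrm{ev}\,Q=0$.

We claim that $\fa^\nu Q_0=Q_0\fa^\nu=0$. Let $(\psi,0)\in Q_0$. For $a\in\mathrm{ev}\,Q$, the operators $V_a$ and $V_{a^2}$ kill $\psi(E)$. By \eqref{eq:square}, the set of $w$ with $\psi(\ell_wE)=0$ is a two-sided ideal containing $\pi(a)^2$. Hence $\fb Q_0=0$, where $\fb$ is the ideal generated by the squares of the reversible elements of $\fa$.

Write an element of $\fa$ as $h+k$ with $h^*=h$ and $k^*=-k$. Modulo $\fb$ we have $h^2=k^4=0$, and $h$ anticommutes with $k^2$ and with $khk$. Therefore every word in $h,k$ with three letters $h$ vanishes. A word of length $12$ with fewer letters $h$ contains $k^4$. So $\fa/\fb$ is nil of index at most $12$, and $\fa^\nu\subset\fb$ by the Nagata--Higman theorem. This gives $\fa^\nu Q_0=0$, and the involution gives $Q_0\fa^\nu=0$.

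\emph{Step 4.} Left ideals of a free associative algebra are free modules \cite{Co2}. Hence $Q=Q_0\oplus Q_1$ as a left module, and $\fa^\nu Q=\fa^\nu Q_1$ embeds into $\fa$. Likewise $Q\fa^\nu$ embeds into $\fa$. Each of $\fa^{2\nu}Q$, $\fa^\nu Q\fa^\nu$ and $Q\fa^{2\nu}$ has image $\fa^{2\nu+1}$. The first two lie in $\fa^\nu Q$ and the last two in $Q\fa^\nu$, so all three coincide. Call this sub-bimodule $Q'$. It is stable under the involution and embeds into $\fa$.

Put $I=\mathrm{ev}\,Q'$. If $(\psi,w)\in Q'$ and $\psi(1)\in S$, then $w+w^*=0$. Hence $\psi+\psi\sigma=0$, and evaluating at $1$ gives $\psi(1)=0$. So $I\cap S=0$. Finally, $N\subset\mathrm{ev}\,Q$, and an element $\theta$ as in the statement maps $Q$ into $Q'$. The last assertion is the case $\theta=V_u^{4\nu}$.
\end{proof}

\subsection{Raising the order of a lifting}
Proposition \ref{prop:exist} gives no control of $\cL_m$ as $m$ grows. We obtain such control from a fixed element that shortens words.

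\begin{lemma}\label{lem:shorten}
There is an absolute constant $c\ge10$ with the following property. For every $s\ge2$ there exist $t_0\in J\setminus S$, an element $w\in A$ with $\pi(t_0)=ww^*$, and a polynomial map $\rho\colon\W\to\W$ such that
\[
\pi\rho(p)=\pi(p)w,\qquad \rho(1)\rho(1)^*\equiv_ct_0,\qquad \rho(ap)\equiv_ca\rho(p)
\]
for $p\in\W$ and $a\in J$, and such that $\rho(\W_{s+j})\subset\W_{7+j}$ and $\rho(K_{s+j})\subset K_{c+j}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Fix two generators $x,y$, and put $\omega=x\circ U_yx-U_xy^2-U_yx^2$, so that $\pi(\omega)=[x,y]^2$. For every $w\in A$,
\begin{equation}\label{eq:herstein}
w[x,y]=\sym{wx}y-x\sym{yw}+\sym{xyw}-\sym wyx .
\end{equation}
Given a lifting $\phi$ of $u$ of order $m+2$, define $h_\phi\colon\W_m\to\W_6$ by
\[
h_\phi(p)=\bigl(\phi(\ell_pr_x)\,y-x\,\phi(\ell_{yp})+\phi(\ell_{xyp})-\phi(\ell_p)\,y\,x\bigr)(xy-yx)\,u .
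\]
It kills $K_m$, and $\pi h_\phi(p)=\pi(p)\pi(U_u\omega)$ by \eqref{eq:herstein}.

Fix once and for all $u_0\notin S$ with a lifting $\phi_0$ of order $9$, and put $g=U_{u_0}\omega$. If $p$ is a word of at most seven new generators, then $pg$ and $h_{\phi_0}(p)$ have the same image in $A$ and bounded degree. Hence there is an absolute constant $c'\ge 3$ such that $pg\equiv_{c'}h_{\phi_0}(p)$ for all $p\in\W_7$. Put $c=c'+7$.

Given $s$, choose $d$ so that $J_d$ contains $x,y$, the parameters of $\phi_0$, and $s$ further generators $z_1,\ldots,z_s$. Apply Proposition \ref{prop:fg} to $N=N_{2d+4}\cap J_d$. Taking a power of an element of $N\setminus S$ in the variables $x,y$, we find $u\in(N\cap I)\setminus S$ involving only $x,y$. It has a lifting $\phi$ of order $s+2$ with parameters $x,y$. We make the following observation.
\begin{quote}
Let $p\in\W_7$ be a combination of words with letters in $J_d$ and last letter $u$. If $\pi(p)=0$, then $pg\in K_{c'}$.
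\end{quote}
Indeed, the four values of $\phi_0$ in $h_{\phi_0}(p)$ lie in $I$ by multilinearity and in $S$ by (L3), so they vanish.

Put $\rho(p)=h_\phi(p)g$ for $p\in\W_s$, and let $w=\pi(U_u\omega)\pi(g)$ and $t_0=U_uU_\omega U_ug^2$. Then $\rho(K_s)=0$. Apply the observation to $z_1h_\phi(z_2\cdots z_i)-h_\phi(z_1\cdots z_i)$ for $i\le s$, and substitute. This gives $\rho(ap)\equiv_ca\rho(p)$ for $p\in\W_{s-1}$. Applying it to $h_\phi(1)-u\omega u$ gives
\[
\rho(1)\rho(1)^*\equiv_cu\omega ugg u\omega u\equiv_ct_0 .
\]

Extend $\rho$ by $\rho(p'p)=p'\rho(p)$ for words $p$ with exactly $s$ letters. Only the assertion about $K_{s+j}$ remains to be checked. If a word $p'p$ has at most $s+j$ letters and $p$ has at least $s-1$, then $\rho(p'p)\equiv_{c+j}p'\rho(p)$. Consider a spanning element $p'(aa-a^2)p$ of $K_{s+j}$. If $p$ has at least $s-1$ letters, its image is congruent to $p'(aa-a^2)\rho(p)\in K_{c+j}$. Otherwise the relation lies within the last $s$ letters, and we use $\rho(K_s)=0$.
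\end{proof}

\begin{proposition}\label{prop:gain}
There are an essential T-ideal $T_0$ and an integer $m_0$ such that $T_0\circ N_m\subset N_{m+1}$ for all $m\ge m_0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:shorten} with $s=2c+7$. Let $T_0$ be the T-ideal generated by $t_0$, and let $m\ge m_0=2c+2$. By Lemma \ref{lem:stable}, it suffices to prove that $T_0\circ\cL_m\subset\cL_{m+3}$. Since the $\cL_m$ are T-spaces, we may rename variables and substitute afterwards. So it suffices to show that $t\circ u\in\cL_{m+3}$ for $u\in\cL_m$ and for $t$ of the form $t_0$, $V_bt_0$ or $V_{b'}V_bt_0$.

For $p\in\W_{m-2}$ define $\Phi(p)\in\Hom(X_{m-2},J)$ by $\Phi(p)(\phi)=\phi(\ell_p)$. Then $\Phi$ kills $K_{m-2}$. By \eqref{eq:square} and Lemma \ref{lem:stable},
\[
\Phi(aap)=V_a\Phi(ap)-U_a\Phi(p),\qquad V_a\Phi(p)-\Phi(ap)=\Phi(p)V_a-\Phi(pa)
\]
whenever all the arguments lie in $\W_{m-2}$. For words $p,q$ with at most $m+5$ letters in total, put
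\[
G(p,q)=\Phi\bigl(\rho(p)\rho(q^*)^*\bigr).
\]
When the congruences of Lemma \ref{lem:shorten} are applied to either factor, at most $2c+(m+5-s)=m-2$ letters occur. Hence $G$ respects the relations $aa=a^2$ in each argument, and within its domain it satisfies
\begin{gather}
G(aap,q)=V_aG(ap,q)-U_aG(p,q),\label{eq:G1}\\
V_aG(p,q)-G(ap,q)=G(p,q)V_a-G(p,qa).\label{eq:G2}
\end{gather}
Also $G(p,q)=\Phi(pt_0q)$ if $p,q$ have at most two letters in total.

The function $(p,q)\mapsto G(pb,q)+G(p,bq)$ again respects the relations and satisfies \eqref{eq:G1} and \eqref{eq:G2}, with one letter fewer allowed. Making this replacement at most twice, we obtain a function $G$, defined for at most $m+3$ letters, with $G(1,1)=\Phi(t)$. For a lifting $\phi\in X_{m-2}$ of $u$, it satisfies $\pi(G(p,1)\phi)=\sym{\pi(p)\pi(t)\pi(u)}$.

For any function $G$ of two words, write $P_aG$ and $P'_aG$ for the left and right sides of \eqref{eq:G2}. Each $P_a$ commutes with each $P'_b$. For our function, $P_aG=P'_aG$, and \eqref{eq:G1} says that $(P_a^2-P_{a^2})G=0$. Therefore, wherever these functions are defined,
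\begin{equation}\label{eq:PP}
(P_a^2-P_{a^2})P_{a_1}\cdots P_{a_k}G=P'_{a_k}\cdots P'_{a_1}(P_a^2-P_{a^2})G=0 .
\end{equation}

Choose a lifting $\phi\in X_{m-2}$ of $u$ with $\phi\sigma=\phi$, which is possible by averaging a lifting of order $m$. Define a polynomial map $\psi\colon\D_{m+3}\to J$ by
\[
\psi(\ell_pr_{a_1}\cdots r_{a_k})=(P_{a_1}\cdots P_{a_k}G)(p,1)\,\phi .
\]
It satisfies (L2) by the definition of $P_a$. It satisfies (L1) by \eqref{eq:PP} and because $G$ respects the relations in $p$. We have $\pi\psi(\beta)=\sym{\beta(\pi(t)\pi(u))}$ for $\beta=\ell_p$, and hence for all $\beta$ by (L2). Finally, $2\psi(1)=2\phi(\ell_t)=\phi(v_t)=2\,t\circ u$. Thus $\psi+\psi\sigma$ is a lifting of $t\circ u$ of order $m+3$.
\end{proof}

We arrive at the structural theorem. Recall the notation $T^{[l]}$ and $\fc$ from Section \ref{sec:prelim}.

\begin{theorem}\label{th:main}
There are an essential T-ideal $T$ and a positive integer $\kappa$ such that, for every $d\ge1$,
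\[
T^{[\kappa d]}\cap S\cap J_d=0\qquad\text{and}\qquad\sym{\fc^{\kappa d}}\cap A_d\subset\pi(J_d).
\]
\end{theorem}

\begin{proof}
Let $\fa_m$ be the ideal of $A$ generated by $\pi(N_m)$. Since $N_m$ is an ideal of $J$, we have $\fa_m=\pi(N_m)A$. Let $\fb$ be the ideal of $A$ generated by the $\pi(t)^2$ with $t\in T_0$. For $m\ge m_0$, $u\in N_m$ and $t\in T_0$, the element $\pi(u)$ anticommutes modulo $\fa_{m+1}$ with both $\pi(t)$ and $\pi(t)^2$. Hence $\pi(t)^2\pi(u)\in\fa_{m+1}$, and so $\fb\fa_m\subset\fa_{m+1}$.

The T-ideal $T=T_0\cap N_{m_0}\cap\pi^{-1}(\fb)$ is essential. By induction, for $k\ge1$,
\[
T^{[k]}\subset N_{m_0+k-1}\subset N_k,\qquad\fc^k\subset\fa_{m_0+k-1}\subset\fa_k .
\]
These inclusions persist when the generators $x_i$ with $i>d$ are set to zero. Apply Proposition \ref{prop:fg} to $N=N_k\cap J_d$ with $k=2d+4$. The image of $\ft^{4\nu k}$ lies in $\fc^{2\nu k}\otimes A+A\otimes\fc^{2\nu k}$. So $T^{[(4\nu+1)k]}\cap J_d\subset I$, while $\sym{\fc^k}\cap A_d\subset\pi(J_d)$. We may take $\kappa=6(4\nu+1)$.
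\end{proof}

\section{Growth of Jordan PI-algebras}\label{sec:PI}

For a multigraded space $Y$, let $Y(n)$ be its component multilinear in $x_1,\ldots,x_n$.

\begin{proposition}\label{prop:entire}
For every essential T-ideal $T$, the series
\[
f(z)=\sum_{n\ge0}\dim(\cU/\ft)(n)\,\frac{z^n}{n!}
\]
is an entire function. In particular, $\dim(J/T)(n)=O(\varepsilon^nn!)$ for every $\varepsilon>0$.
\end{proposition}

\begin{proof}
By Theorem \ref{th:medvedev}, the image in $\cU/\ft$ of the envelope of $J_3$ satisfies a nonzero homogeneous associative identity in two variables, say of degree $m$. Evaluate it at $V_{x_1},V_{x_2}$ and at $V_{x_1,x_3},V_{x_2,x_3}$, linearize, and rename the variables. We get identities of $\cU/\ft$ of the form
\begin{gather}
V_{u_1}\cdots V_{u_m}=\sum_{\sigma\ne1}\alpha_\sigma V_{u_{\sigma(1)}}\cdots V_{u_{\sigma(m)}},\label{eq:PI1}\\
V_{u_1,w_1}\cdots V_{u_m,w_m}=\sum_{(\sigma,\tau)\ne(1,1)}\alpha_{\sigma,\tau}V_{u_{\sigma(1)},w_{\tau(1)}}\cdots V_{u_{\sigma(m)},w_{\tau(m)}},\label{eq:PI2}
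\end{gather}
where $\sigma,\tau$ are permutations and $u_i,w_i\in J$ are arbitrary.

The space $\cU(n)$ is spanned by the multilinear \emph{monomials}
\[
\Pi=V_{a_1,b_1}\cdots V_{a_l,b_l},
\]
in which $a_i$ is a generator and $b_i$ is a generator or $1$. The \emph{sequence} of $\Pi$ is $a_1b_1\cdots a_lb_l$ with the units deleted. Its entries $a_i$ are called \emph{heads} and its entries $b_i$ are called \emph{tails}. Order the generators by their indices, and the sequences lexicographically. We write $\sim$ for equality modulo monomials in the same variables whose sequences are smaller than that of $\Pi$.

\emph{Step 1: contracting monomials.} For a generator $a$, let $\fr_a$ be the right ideal spanned by the products of operators $V_{a_i,b_i}$ as above with $a_1=a$. By \eqref{eq:J2},
\[
V_{a,b\circ b'}=V_{a,b}V_{b'}+V_{a,b'}V_b-V_aU_{b,b'},
\]
so $V_{a,w}\in\fr_a$ for all $w$, by induction on the degree. By \eqref{eq:J1} we then have $V_{u,b}V_{a,z}-V_{\{u,b,a\},z}\in\fr_a$. Put $u=\{\cdots\{a_1,b_1,a_2\},\ldots,b_{k-1},a_k\}$. By iteration, for every $z\in J\cup\{1\}$,
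\begin{equation}\label{eq:head}
V_{a_1,b_1}\cdots V_{a_{k-1},b_{k-1}}V_{a_k,z}-V_{u,z}\in\fr_{a_2}+\cdots+\fr_{a_k}.
\end{equation}
We draw two conclusions.

(a) \emph{If $a_1$ is the largest entry of $\Pi$, then $\Pi\sim V_{u'}$ for some $u'\in J$.} Indeed, apply \eqref{eq:head} with $k=l$. If $b_l\ne1$, use also $V_{u,b_l}=V_{u\circ b_l}-V_{b_l,u}$.

(b) \emph{If $a_1$ is larger than $a_2,\ldots,a_k$, and $b_k$ is a generator larger than all later entries, then $\Pi\sim V_{u,w}$, where $w=\{\cdots\{b_k,a_{k+1},b_{k+1}\},\ldots,a_l,b_l\}$.} Indeed, \eqref{eq:J2} reads
\[
V_{u,w'}V_{a,b}=V_{u,\{w',a,b\}}-V_{u,b}V_{a,w'}+(V_{u,1}V_a-V_{u,a})U_{w',b}.
\]
So $V_{u,b_k}V_{a_{k+1},b_{k+1}}\cdots V_{a_l,b_l}-V_{u,w}$ lies in the sum of the spaces $V_{u,y}\cU+V_{u,1}\fr_y$, over the entries $y$ that follow $b_k$. Now apply \eqref{eq:head} with $z=b_k$, $z=y$ and $z=1$.

\emph{Step 2: a spanning set.} A \emph{chain} in a sequence is a list of positions $i_1<\cdots<i_h$, labelled alternately P and Q, starting with either label, with two properties. At a P-position stands a head larger than all later heads up to position $i_h$. At a Q-position stands an entry larger than all later entries up to position $i_h$.

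We claim that a monomial with a chain of length $4m+1$ is, modulo $\ft$, a combination of monomials with smaller sequences. The chain contains $2m$ consecutive pairs (P,Q).

Suppose that $m+1$ of their Q-positions are heads. These positions cut out $m$ consecutive factors of type (a), with decreasing first entries. Contract the factors and apply \eqref{eq:PI1}. Every nontrivial permutation of the factors lowers the sequence.

Otherwise $m$ of the Q-positions are tails. Cut before the corresponding $m$ P-positions and after the last of these tails. We get $m$ consecutive factors of type (b), which contract to $V_{u_i,w_i}$. Here $u_i$ and $w_i$ are built from two consecutive stretches of the sequence, and the first entries of the stretches of each kind decrease with $i$. Statement (b) also applies to the stretch of $u_i$ followed by that of $w_j$, for any $i,j$. So every term on the right of \eqref{eq:PI2} is a combination of monomials with smaller sequences. This proves the claim.

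Thus $(\cU/\ft)(n)$ is spanned by the monomials with no chain longer than $4m$.

\emph{Step 3: counting.} Consider sequences of distinct generators, marked as heads or tails, with no two adjacent tails. Let $f_h$ be the exponential generating function of those with no chain longer than $h$. Then $f_0=1$.

Call an entry a \emph{record} if it exceeds all earlier entries, or if it is a head exceeding all earlier heads. A sequence splits into pieces, each consisting of a record followed by a segment without records. A chain in a segment can be extended to the left. If it starts with P, use the largest entry before the segment. If it starts with Q, use the largest head before the segment; there is one, since the first head is a record and stands in position one or two. So the segments of a sequence counted by $f_h$ are counted by $f_{h-1}$.

The records that are heads increase from left to right, and so do the records that are tails. Hence the sequence is determined by its two sets of pieces and by a shuffle of them. Coefficientwise,
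\[
f_h\le\sum_{i,j}\binom{i+j}i\frac{(zf_{h-1})^{i+j}}{i!\,j!}\le\exp(4zf_{h-1}).
\]
By induction all $f_h$ are entire, and so is $f\le f_{4m}$. The last assertion follows from $J(n)=\cU(n-1)x_n$.
\end{proof}

\section{Dimensions, centres and inner derivations}\label{sec:results}

From now on $T$ and $\kappa$ are those of Theorem \ref{th:main}.

\subsection{The case of \texorpdfstring{$d$}{d} generators}

\begin{theorem}\label{th:d}
For every $d$, the kernel and the cokernel of $\pi\colon J_d\to\sym{A_d}$ have polynomially bounded growth. Consequently, for some constant $c_d$,
\[
\dim\Jord(x_1,\ldots,x_d)_n=\frac{d^n+d^{\lceil n/2\rceil}}2+O(n^{c_d}).
\]
\end{theorem}

\begin{proof}
A finitely generated associative PI-algebra has polynomially bounded growth, by Shirshov's height theorem. By Theorem \ref{th:main}, the kernel embeds into $J_d/(T^{[\kappa d]}\cap J_d)$. This is a finitely generated module over its envelope, which is a finitely generated PI-algebra by Theorem \ref{th:medvedev}. The cokernel is a subquotient of $A_d/(\fc^{\kappa d}\cap A_d)$. This algebra is a nilpotent extension of a quotient of the envelope of $J_d/(T\cap J_d)$, so it is a PI-algebra too. Finally, there are $d^n$ words of length $n$, and $d^{\lceil n/2\rceil}$ of them are palindromes.
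\end{proof}

\subsection{The Jordan operad}

\begin{theorem}\label{th:operad}
For every $\varepsilon>0$, the kernel and the cokernel of $\pi\colon\Jord(n)\to\sym A(n)$ have dimension $O(\varepsilon^nn!)$. Consequently,
\[
\dim\Jord(n)=\frac{n!}2\bigl(1+O(\varepsilon^n)\bigr).
\]
\end{theorem}

\begin{proof}
Call a function of $n$ \emph{negligible} if it is $O(\varepsilon^nn!)$ for all $\varepsilon>0$. Put $d=\lceil n/\sqrt{\log n}\,\rceil$ and $l=\kappa d$, so that $l=o(n)$.

By Theorem \ref{th:main} and Schur--Weyl duality, the representations
\[
(S\cap T^{[l]})(n)\qquad\text{and}\qquad\sym{\fc^l}(n)\big/\bigl(\sym{\fc^l}\cap\pi(J)\bigr)(n)
\]
of the symmetric group involve only Young diagrams with more than $d$ rows. Counting bracketings, we see that both are subquotients of the sum of $4^n$ regular representations. By the Robinson--Schensted correspondence, the part of the regular representation with such diagrams has dimension at most the number of permutations with a decreasing subsequence of length $d$. This number is at most $\binom nd\,n!/d!$. So both dimensions are at most $8^nn!/d!$. This is negligible, since $\log d!\sim n\sqrt{\log n}$.

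It remains to show that the dimensions of $(J/T^{[l]})(n)$ and $(A/\fc^l)(n)$ are negligible. These spaces are quotients of $(\cU/\ft^l)(n-1)$ and $(\cU/\ft^l)(n)$. Choose a multigraded complement $Y$ of $\ft$ in $\cU$. Let $Z$ be spanned by the components in $\ft$ of the products $yV_{a,b}$, where $y\in Y$, $a$ is a generator, and $b$ is a generator or $1$. Then $Y+Z\cU$ is a right ideal containing $1$. Hence
\[
\cU=Y+Z\cU=Y+ZY+\cdots+Z^{l-1}Y+\ft^l .
\]
With $f$ as in Proposition \ref{prop:entire}, the multilinear dimensions of $Y$ and $Z$ are bounded by the exponential generating functions $f$ and $(z+z^2)f$. Thus, for every fixed $z>0$ and every $k$,
\[
\dim(\cU/\ft^l)(k)\le k!\,z^{-k}f(z)\bigl(1+(z+z^2)f(z)\bigr)^l .
\]
For $k=n-1$ and $k=n$ this is at most $n!\,z^{-n}e^{o(n)}$. Since $z$ can be arbitrarily large, the theorem follows.
\end{proof}

\subsection{Central elements and inner derivations}
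For a Jordan algebra $F$, let
\[
\cB(F)=\Lambda^2F\big/\bigl((a\circ b)\wedge c+(b\circ c)\wedge a+(c\circ a)\wedge b\bigr).
\]
The map $a\wedge b\mapsto\frac14[V_a,V_b]$ is a surjection onto the space $\Inner(F)$ of inner derivations. It is bijective for free Jordan algebras on at most two generators \cite{KM,DH}, and \cite{DH} asks whether this is so for all free Jordan algebras.

We may extend scalars for this question, so let $\kk$ be algebraically closed. Let $\Alb$ be the $27$-dimensional Albert algebra. We need the following facts about a finitely generated associative PI-algebra; for all but the last, see \cite{AGPR}.
\begin{itemize}
\item Its simple modules and simple bimodules are finite-dimensional, and its Jacobson radical is nilpotent.
\item If it satisfies the identities of $n\times n$ matrices and all its simple modules have dimension $n$, it is an Azumaya algebra (Artin--Procesi). It is then a finite module over a finitely generated centre, so it is Noetherian and finitely presented.
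\item If it is Noetherian, it embeds into matrices over a commutative algebra \cite{An}, and hence it is residually finite-dimensional.
\end{itemize}

\begin{proposition}\label{prop:central}
Let $u\in S$ take only scalar values on $\Alb$. Then some power of $u$ takes central values in every Jordan algebra.
\end{proposition}

\begin{proof}
Choose $d$ with $u\in J_{d-2}$, and put $F=J_d/(T^{[\kappa d]}\cap J_d)$. It suffices to show that a power of $u$ is central in $F$. Indeed, its associators with $x_{d-1}$ and $x_d$ then lie in $T^{[\kappa d]}\cap S\cap J_d=0$. Let $R$ be the unital algebra generated by the multiplication operators on $\kk1\oplus F$. It is a finitely generated PI-algebra by Theorem \ref{th:medvedev}. Put $\zeta=V_u\in R$.

Let $M$ be a finite-dimensional $R$-module. It is a Jordan bimodule over a finite-dimensional quotient of $F$; let $G$ be the split null extension. Take a Wedderburn decomposition of $G$. Since $\Alb$ has no nonzero associative specializations, the unit of each Albert summand has zero Peirce $\frac12$-space. By Jacobson's factorization theorem \cite{Ja54}, a Jordan algebra containing $\Alb$ as a unital subalgebra is the tensor product of $\Alb$ with a commutative associative algebra. Hence $G=(\Alb\otimes Z)\oplus G_0$, where $Z$ is commutative and associative and $G_0$ is special modulo its radical. The values of $S$ on $G_0$ lie in the radical, so their multiplications generate a nilpotent ideal of the multiplication algebra.

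Accordingly, $M=M_1\oplus M_0$. On $M_0$, the operators $V_u$ and $V_{u^2}$ generate a nilpotent ideal. On $M_1$, the image of $R$ satisfies the identities of $27\times27$ matrices, and $\zeta$ is central. If $M_1$ is simple, it is $\Alb$, with $u$ acting as a scalar element.

In particular, $V_u^2-4U_u$ kills every simple $R$-module, so it is nilpotent. By \eqref{eq:J3} and Macdonald's theorem, $[\zeta,[\zeta,V_a]]=V_{(V_u^2-4U_u)a}$. Thus $\operatorname{ad}\zeta$ is locally nilpotent on $R$. The binomial formula now shows that the powers of $\zeta$ form an Ore set, and that an element is killed by a power of $\zeta$ on the left if and only if it is killed by one on the right. The radical of $R$ generates a nilpotent ideal of $R'=R[\zeta^{-1}]$, and the quotient is a central localization of a quotient of $R$. So $R'$ is a finitely generated PI-algebra.

Let $\fd\subset R'$ be the ideal of values of the identities of $27\times27$ matrices. A finite-dimensional $R'$-module has $M_0=0$, so it is killed by $\fd$, and it has dimension $27$ if it is simple. Therefore $R'/\fd$ is Noetherian and finitely presented, and $\fd$ is a finitely generated ideal. Suppose that $\fd\ne0$, and choose an ideal $\fd'$ maximal among those properly contained in $\fd$. Then $\fd/\fd'$ is finite-dimensional. So $R'/\fd'$ is Noetherian, and hence residually finite-dimensional. This is impossible, because $\fd$ kills all finite-dimensional modules.

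Thus $\fd=0$. So $R'$ is residually finite-dimensional, and $\zeta$ is central in it. Consequently there is $j$ with $\zeta^j[\zeta,\theta]=[\zeta,\theta]\zeta^j=0$ for each of the finitely many generators $\theta$ of $R$. By the Leibniz rule, $\zeta^{2j}$ is central in $R$. It is then the operator of multiplication by $\zeta^{2j}(1)=(2u)^{2j}$, and so $u^{2j}$ is central in $F$.
\end{proof}

\begin{theorem}\label{th:centre}
Let $F$ be a free Jordan algebra on at least three generators, finitely or infinitely many, over a field of characteristic zero. Then the centre of $F$ is nonzero, and the kernel of $\cB(F)\to\Inner(F)$ is infinite-dimensional.
\end{theorem}

\begin{proof}
Both assertions are unaffected by extension of scalars. The simple algebra $\Alb$ is generated by three elements $a_1,a_2,a_3$ and is not a homomorphic image of a special algebra \cite{AP}. So evaluation at this triple maps $S\cap J_3$ onto $\Alb$. Generating triples form a Zariski open set, so we may assume that $V_{a_1}$ is invertible. By Burnside's theorem, the envelope of $J_3$ maps onto $\operatorname{End}(\Alb)$.

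Let $\chi$ be a multilinear central polynomial for $27\times27$ matrices. We can choose multihomogeneous elements $\theta_1,\ldots,\theta_k$ of the envelope of $J_3$, with $\theta_1$ in the ideal generated by the $V_g$ for $g\in S\cap J_3$, such that $\chi(\theta_1,\ldots,\theta_k)$ is nonzero at our triple. The identity operator is a combination of positive powers of $V_{a_1}$. So for some $j\ge1$ both
\[
u=\chi(\theta_1,\ldots,\theta_k)(1)\qquad\text{and}\qquad u'=\chi(V_{x_1}^j\theta_1,\theta_2,\ldots,\theta_k)(1)
\]
are elements of $S\cap J_3$ that define nonzero scalar functions on $\Alb^3$. Their multidegrees differ by $(j,0,0)$, and $u$ involves $x_2$ or $x_3$, since there are no special identities in one variable. So the multidegrees are not proportional, and the two functions are algebraically independent. By Proposition \ref{prop:central}, after replacing $u$ and $u'$ by powers we may assume that both are central in $F$.

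Regard elements of $J_3$ as polynomial maps $\Alb^3\to\Alb$. The trilinear form $\operatorname{Tr}((a\circ b)\circ c)$ on $\Alb$ is symmetric. By the Leibniz rule, the formula
\[
a\wedge b\longmapsto\bigl((\xi,\eta)\mapsto\operatorname{Tr}(\partial_\xi a\circ\partial_\eta b-\partial_\eta a\circ\partial_\xi b)\bigr)
\]
therefore defines a map from $\cB(J_3)$ to differential $2$-forms on $\Alb^3$. For $i\ge1$ it sends $u^i\wedge u'$ to a nonzero multiple of $u^{i-1}\,du\wedge du'\ne0$. Since $J_3$ is a retract of $F$, the elements $u^i\wedge u'$ are nonzero in $\cB(F)$. They have distinct degrees, and they define zero derivations because $u'$ is central.
\end{proof}

\begin{remark}
We do not obtain an exact formula for the dimensions, and the constants in our estimates are not explicit. It would be interesting to know whether the error term in Theorem \ref{th:d} is a quasi-polynomial for large $n$, that is, whether the Hilbert series of $J_d$ is rational.
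\end{remark}

\end{document}
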